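\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Gr}{\mathsf{Gr}}
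\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Sp}{\mathfrak{S}}

\begin{document}

\title[Well-posedness and soliton resolution: a short proof]{A short proof of sharp well-posedness and soliton resolution for the half-wave maps equation in $H^{1/2}_\bullet$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang and Tian recently proved that the half-wave maps equation on the line is globally well-posed in $H^{1/2}_\bullet$, is ill-posed below this space, and exhibits soliton resolution under spectral assumptions. We give short proofs of these results. The explicit formula is continuous for the weak topology, so the group law of the rational flow passes to the limit. Running the flow backwards then rules out any loss of energy, and no isometry criterion or stability principle is needed.

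For soliton resolution, an index count and a finite-dimensional computation replace the spectral analysis. They give the resolution in $H^{1/2}$ for every initial datum, with no assumption on the spectrum. The arguments cover all complex Grassmannian targets.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the half-wave maps equation on the line,
\begin{equation}\label{HWM}\tag{HWM}
\partial_t\uu=\uu\times|D|\uu,\qquad \uu:\R\times\R\to\Ss^2,
\end{equation}
where $|D|$ has the symbol $|\xi|$. The equation was introduced in \cite{LS,ZS}. Its Hamiltonian $E(\uu)=\frac12\|\uu\|_{\dot H^{1/2}}^2$ is invariant under scaling. It has a Lax pair \cite{GL18,GL25}, whose Lax operator is the Toeplitz operator
\[
T_\Ub f=\Pi_+(\Ub f),\qquad \Ub=\uu\cdot\bm\sigma,
\]
on the Hardy space $L^2_+(\R;\C^2)$. Here $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Lenzmann and Schikorra \cite{LS} showed that the nonconstant solitary waves $\qv(x-vt)$ of finite energy are rational, with $|v|<1$ and $E(\qv)=\pi m(1-v^2)$ for an integer $m\ge1$. Those with $m=1$ are called ground states.

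G\'erard and Lenzmann \cite{GL25} derived an explicit formula for smooth solutions, modelled on G\'erard's formula for the Benjamin--Ono equation \cite{G23}. They deduced global existence for rational data, and soliton resolution for rational data with simple discrete spectrum. In \cite{GL26} they proved global well-posedness in $H^{1/2}$ on the torus and announced a counterpart on the line. Tang and Tian \cite{TT} proved sharp global well-posedness in $H^{1/2}_\bullet$ on the line. They also obtained a resolution into infinitely many solitons when the discrete spectrum is simple and satisfies a summability condition.

In both \cite{GL26} and \cite{TT}, the solution $\Phi_t(\uu_0)$ is first constructed as a weak limit of rational solutions, which gives $E(\Phi_t\uu_0)\le E(\uu_0)$. The central problem is to prove equality. Both papers solve it by showing that the operator in the explicit formula is an isometry intertwining the Lax operators at times $0$ and $t$. This rests on a stability principle in \cite{GL26} and on a study of contraction semigroups in \cite{TT}.

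Our main observation is that this step can be omitted. The explicit formula is continuous under \emph{weak} convergence of the data. Hence $\Phi_{-t}\Phi_t=\mathrm{Id}$ extends from rational data to all data, and
\[
E(\uu_0)=E(\Phi_{-t}\Phi_t\uu_0)\le E(\Phi_t\uu_0)\le E(\uu_0).
\]
Reversing time to turn an energy inequality into an equality is a classical device when weak solutions are known to be unique; see \cite[Section 3.3]{Caz} and \cite{GG10}. No such uniqueness theorem is used here, since weak continuity takes its place.

For soliton resolution we follow the scheme of Gassot, G\'erard and Miller \cite{GGM} and Gassot and G\'erard \cite{GaG}, adapted to \eqref{HWM} in \cite{TT}: compute the weak limit in each moving frame, then check that these limits exhaust the conserved norms. We shorten it in three places. The regularity of eigenfunctions comes from a Fredholm index count, which needs no continuity of the datum. The limits are solitary waves because the flow is weakly continuous, so no algebraic verification is required. Finally, an elementary bound on Hankel kernels replaces Peller's theorem and Besov spaces. Multiple eigenvalues cause no additional work.

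The only result on the equation that enters the proofs is the theory of rational solutions from \cite{GL25}, stated in Proposition \ref{rational}. No statement of \cite{GL26} or \cite{TT} is used.

We fix some notation. We set $\widehat f(\xi)=\int\eu^{-\ii x\xi}f(x)\,dx$ and $\|f\|_{\dot H^s}=\||D|^sf\|_{L^2}$. The orthogonal projections onto positive and negative frequencies are $\Pi_\pm$, and their ranges are $L^2_\pm$. Elements of $L^2_+$ are identified with their holomorphic extensions to the upper half-plane $\C_+$. Matrices carry the Frobenius norm, and $\Sp_1,\Sp_2$ are the trace and Hilbert--Schmidt classes. The space $H^s_\bullet$ is the direct sum of the constants and $H^s$. We write $\uu=\uu_\infty+\vv$ accordingly, and call $\uu_\infty$ the background.

The notion of solution is that of \cite{TT}.

\begin{definition}\label{def}
Let $\uu_0\in H^{1/2}_\bullet(\R;\Ss^2)$. A curve $\uu\in C(\R;H^{1/2}_\bullet(\R;\Ss^2))$ with $\uu(0)=\uu_0$ is a \emph{global solution} if the following holds. Whenever rational data with background $\uu_\infty$ converge to $\uu_0$ in $H^{1/2}$, their classical solutions converge to $\uu$ in $H^{1/2}$, locally uniformly in time. The equation is \emph{globally well-posed} if every datum has a unique global solution, which depends continuously on the datum, locally uniformly in time.
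\end{definition}

\begin{theorem}[\textbf{Global well-posedness in $H^{1/2}_\bullet$}]\label{thm gwp}
Equation \eqref{HWM} is globally well-posed in $H^{1/2}_\bullet(\R;\Ss^2)$. The solution $\Phi_t(\uu_0)=\uu_\infty+\vv(t)$ satisfies \eqref{HWM} in the sense of distributions. Moreover:
\begin{itemize}
\item[(i)] $\|\vv(t)\|_{L^2}$ and $\|\vv(t)\|_{\dot H^{1/2}}$ do not depend on $t$;
\item[(ii)] the discrete eigenvalues of $T_{\Ub(t)}$ and their multiplicities do not depend on $t$;
\item[(iii)] $(\Phi_t)_{t\in\R}$ is a group that extends the classical rational flow.
\end{itemize}
\end{theorem}

The example of \cite{TT} shows that the exponent $1/2$ cannot be lowered.

\begin{theorem}[\textbf{Ill-posedness below $H^{1/2}_\bullet$}]\label{thm ill}
Let $I=(-1,1)$, $f=1-2\cdot\mathbf 1_I$, $\mathbf e_3=(0,0,1)$, and
\[
\uu_{0,n}(x)=\Big(\frac{2x^{2n}}{1+x^{4n}},\,0,\,\frac{x^{4n}-1}{1+x^{4n}}\Big),\qquad h_t(x)=\frac1{2|t|}\int_{x-|t|}^{x+|t|}f(y)\,dy.
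\]
Then $\uu_{0,n}-f\mathbf e_3\to0$ in $H^s$ for all $s<1/2$. For $t\ne0$ we have $\Phi_t(\uu_{0,n})-h_t\mathbf e_3\wto0$ in $L^2$, and $h_t\mathbf e_3$ does not take its values in $\Ss^2$. If $0<|t|<1$, then $\|\Phi_t(\uu_{0,n})-h_t\mathbf e_3\|_{L^2}^2\to8|t|/3$.
\end{theorem}

We turn to the long-time behavior. Let $v_1,v_2,\dots$ be the distinct discrete eigenvalues of $T_{\Ub_0}$, and let $m_1,m_2,\dots$ be their multiplicities. The list may be finite, and all sums over $n$ are restricted to it.

\begin{theorem}[\textbf{Soliton resolution in $H^{1/2}$ and $\dot H^{1/2}$}]\label{thm res}
Let $\uu_0\in H^{1/2}_\bullet(\R;\Ss^2)$ be arbitrary. There are rational solitary waves $\qv_n(x-v_nt)$, with background $\uu_\infty$ and energy $\pi m_n(1-v_n^2)$, such that
\[
\lim_{N\to\infty}\limsup_{t\to\pm\infty}\Big\|\vv(t)-\sum_{n\le N}\big(\qv_n(\cdot-v_nt)-\uu_\infty\big)\Big\|_{H^{1/2}}=0.
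\]
If $m_n=1$, then $\qv_n$ is a ground state. If
\begin{equation}\label{sum}
\sum_nm_n\sqrt{1-v_n^2}<\infty,
\end{equation}
then $\mathbf s(t)=\sum_n(\qv_n(\cdot-v_nt)-\uu_\infty)$ converges in $\dot H^{1/2}$, and $\|\vv(t)-\mathbf s(t)\|_{\dot H^{1/2}}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}[\textbf{Soliton resolution in $L^\infty$}]\label{thm unif}
Assume \eqref{sum}. Then the series $\mathbf s(t)$ converges absolutely and uniformly in $(t,x)\in\R^2$, and $\|\vv(t)-\mathbf s(t)\|_{L^\infty}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
The resolution theorems of \cite{TT} are the case where \eqref{sum} holds and every $m_n$ equals $1$. That paper also constructs a dense set of non-rational data with these two properties. We neither use nor reprove this construction.
\end{remark}

\begin{remark}
Theorems \ref{thm gwp}, \ref{thm res} and \ref{thm unif} are proved below for all Grassmannian targets. As noted in \cite{TT}, Theorem \ref{thm ill} carries over to these targets by adding a constant diagonal block.
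\end{remark}

Section \ref{sec pre} sets up the matrix equation and the explicit formula. Sections \ref{sec gwp} and \ref{sec ill} prove Theorems \ref{thm gwp} and \ref{thm ill}. Section \ref{sec eig} builds a profile from each eigenspace, and Section \ref{sec weak} identifies it with a weak limit of the solution. Sections \ref{sec res} and \ref{sec unif} prove Theorems \ref{thm res} and \ref{thm unif}.

\section{Preliminaries}\label{sec pre}
Fix $1\le k\le d-1$, and let $\Gr$ be the set of Hermitian $d\times d$ matrices $U$ with $U^2=1$ and $\Tr U=d-2k$. Following \cite{GL25}, we study
\begin{equation}\label{HWMd}\tag{HWM$_d$}
\partial_t\Ub=-\frac\ii2[\Ub,|D|\Ub],\qquad\Ub:\R\times\R\to\Gr.
\end{equation}
For $(d,k)=(2,1)$ this is \eqref{HWM}, with $\Ub=\uu\cdot\bm\sigma$ and $\|\Ub\|_{\dot H^{1/2}}^2=4E(\uu)$. From now on $L^2_+=L^2_+(\R;\C^d)$, and operators on $L^2_+$ act on matrix functions column by column.

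The phase space is $\MM=H^{1/2}_\bullet(\R;\Gr)$, a subset of the Hilbert space $\C^{d\times d}\oplus H^{1/2}$. We always write $\Ub=\Ub_\infty+\Vb$, with matching indices, and we use the Hilbert norm
\[
\|\Vb\|_*^2=\|\Vb\|_{L^2}^2+\|\Vb\|_{\dot H^{1/2}}^2
\]
on $H^{1/2}$. Two facts about weak convergence will be used repeatedly.
\begin{itemize}
\item[(W1)] If $\Ub_j\in\MM$ and $\Ub_j\wto\Ub$, then $\Ub\in\MM$ and $T_{\Ub_j}\to T_\Ub$ strongly. Indeed, the $\Ub_j$ are uniformly bounded and converge in $L^2_{\rm loc}$ by Rellich's theorem.
\item[(W2)] A bounded sequence of Hermitian functions $\Vb_j$ in $L^2$, or in $H^{1/2}$, converges weakly if $\Pi_+\Vb_j(z)$ converges for each $z\in\C_+$. Indeed, these values are weakly continuous and determine $\Vb=\Pi_+\Vb+(\Pi_+\Vb)^*$.
\end{itemize}

For a bounded Hermitian $\Vb\in H^{1/2}$, the Hankel operator $H_\Vb f=\Pi_-(\Vb f)$ on $L^2_+$ has the kernel $\frac1{2\pi}\widehat\Vb(-\xi-\zeta)$, $\xi,\zeta>0$, in Fourier variables. Therefore
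\begin{equation}\label{HS}
4\pi\|H_\Vb\|_{\Sp_2}^2=\|\Vb\|_{\dot H^{1/2}}^2.
\end{equation}
For $\Ub\in\MM$, the constraint $\Ub^2=1$ gives $T_\Ub^2=1-H_\Vb^*H_\Vb$, as in \cite{GL25}. Since $H_\Vb$ is compact, the spectrum of $T_\Ub$ in $(-1,1)$ consists of isolated eigenvalues $v_n$ with eigenspaces $\EE_n$ of finite dimension $m_n$, and
\begin{equation}\label{spec}
(\ker H_\Vb)^\perp=\bigoplus_n\EE_n,\qquad H_\Vb^*H_\Vb=1-v_n^2\ \text{ on }\EE_n.
\end{equation}
There are no other discrete eigenvalues. If $T_\Ub f=\pm f$, then $\Ub f=\pm f$, and $\eu^{\ii\eta x}f$ is an eigenfunction for every $\eta\ge0$.

Let $\DD=\{f\in L^2_+:\widehat f\in H^1(0,\infty)\}$, a Hilbert space dense in $L^2_+$. For $f\in\DD$ define
\[
\widehat{X^*f}=\ii\partial_\xi\widehat f\ \text{ on }(0,\infty),\qquad I_+f=\widehat f(0^+).
\]
Both operators are bounded on $\DD$. A function $f\in L^2_+$ lies in $\DD$ if and only if $xf\in\C^d+L^2$. In that case
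\begin{equation}\label{X}
xf=X^*f+\frac\ii{2\pi}I_+f,\qquad\im\langle X^*f,f\rangle=-\frac1{4\pi}|I_+f|^2.
\end{equation}

The following lemma is a weak-topology form of the resolvent estimates in \cite{G24,TT}. It also holds for $d=1$.

\begin{lemma}\label{resolvent}
Let $B$ be bounded and self-adjoint on $L^2_+$, and let $z\in\C_+$. Then $X^*+B-z:\DD\to L^2_+$ is bijective, and
\[
\Omega_B(z):=\frac1{2\pi\ii}I_+(X^*+B-z)^{-1}:L^2_+\to\C^d
\]
has norm at most $(\im z)^{-1/2}$. If bounded self-adjoint operators $B_j$ converge strongly to $B$ and $f_j\wto f$ in $L^2_+$, then $\Omega_{B_j}(z)f_j\to\Omega_B(z)f$.
\end{lemma}

\begin{proof}
If $(X^*+B-z)g=f$, then \eqref{X} gives
\[
\im z\,\|g\|^2+\frac1{4\pi}|I_+g|^2=-\im\langle f,g\rangle\le\|f\|\,\|g\|.
\]
Thus $\|g\|\le\|f\|/\im z$ and $|I_+g|^2\le4\pi\|f\|^2/\im z$. For $B=0$ the equation is solved by $\widehat g(\xi)=\ii\int_0^\infty\eu^{\ii z\eta}\widehat f(\xi+\eta)\,d\eta$. The method of continuity along $sB$, $0\le s\le1$, gives surjectivity in general.

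The functions $g_j=(X^*+B_j-z)^{-1}f_j$ are bounded in $L^2_+$, hence in $\DD$ by the equation. Let $g$ be the weak limit in $\DD$ of a subsequence. Along it, $\langle B_jg_j,h\rangle=\langle g_j,B_jh\rangle\to\langle Bg,h\rangle$ for all $h$, so $(X^*+B-z)g=f$. This determines $g$. Hence $g_j\wto g$ in $\DD$, and $I_+g_j\to I_+g$.
\end{proof}

\begin{proposition}[G\'erard and Lenzmann \cite{GL25}]\label{rational}
For each rational $\Ub_0\in\MM$, equation \eqref{HWMd} has a unique solution $\Ub(t)=\Ub_\infty+\Vb(t)$ with $\Ub(0)=\Ub_0$ and $\Vb\in C(\R;H^s)$ for all $s$. For every $t\in\R$, the map $\Ub(t)\in\MM$ is rational, $T_{\Ub(t)}$ is unitarily equivalent to $T_{\Ub_0}$, and
\begin{equation}\label{EF}
\Pi_+\Vb(t,z)=\Omega_{tT_{\Ub_0}}(z)\,\Pi_+\Vb_0,\qquad z\in\C_+.
\end{equation}
\end{proposition}

The formula is stated in \cite{GL25} for $t\ge0$; for $t<0$, apply it to the solution $-\Ub(-t)$. These solutions conserve $\|\Vb\|_{L^2}$ and $\|\Vb\|_{\dot H^{1/2}}$, because
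\[
\frac d{dt}\int\Tr(\Vb|D|^a\Vb)=-\ii\int\Tr\big(\Ub\,[|D|\Vb,|D|^a\Vb]\big)=0,\qquad a=0,1.
\]
For $a=0$ we used $\Tr(\Vb[|D|\Vb,\Vb])=0$ and $\int[|D|\Vb,\Vb]=0$.

\section{Proof of Theorem \ref{thm gwp}: Global well-posedness in $H^{1/2}_\bullet$}\label{sec gwp}
We need rational approximations with a prescribed background. The smoothing step is classical \cite{BN}, and the use of a frame comes from \cite[Appendix A]{GL25}.

\begin{lemma}\label{density}
Every $\Ub\in\MM$ is a strong limit of rational maps in $\MM$ with the same background.
\end{lemma}

\begin{proof}
Let $\Wb_\varepsilon=\rho_\varepsilon*\Ub$, where $\rho_\varepsilon$ is a standard mollifier supported in $(-\varepsilon,\varepsilon)$. Averaging $|\Wb_\varepsilon(x)-\Ub(y)|^2$ over $|y-x|<\varepsilon$ gives
\[
\sup_x\operatorname{dist}(\Wb_\varepsilon(x),\Gr)^2\lesssim\iint_{|y-y'|<2\varepsilon}\frac{|\Ub(y)-\Ub(y')|^2}{|y-y'|^2}\,dy\,dy'\longrightarrow0.
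\]
Let $\mathcal N$ be a smooth, compactly supported map on Hermitian matrices that agrees with the nearest-point projection near $\Gr$. For small $\varepsilon$, the map $\mathcal N(\Wb_\varepsilon)\in\Ub_\infty+H^1$ is smooth and $\Gr$-valued. It tends to $\Ub$ in $H^{1/2}$ by dominated convergence, since $\mathcal N$ is Lipschitz and the difference quotients of $\Wb_\varepsilon$ converge in $L^2(\R^2)$. So we may assume that $\Ub$ is smooth and $\Vb\in H^1$.

The projections $\Pb(x)=\frac12(1-\Ub(x))$ have rank $k$. Consider the triples $(x,\lambda,L)$, where $x\in\R$, $\lambda$ is a line in $\C^k$, $L\in\C^{d\times k}$, and $\Pb(x)L\lambda=0$. They form a smooth manifold of real dimension
\[
1+2(k-1)+2(dk-k)=2dk-1.
\]
The matrices $L$ that occur thus form a null set, and the same is true at $x=\infty$. Choose $L$ outside these sets. Then $\Gb=\Pb L$ has rank $k$ on $\R\cup\{\infty\}$, so $\Pb=\Gb(\Gb^*\Gb)^{-1}\Gb^*$.

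The functions $(x-z)^{-1}$, $z\notin\R$, span a dense subspace of $H^1(\R)$. Hence there are rational $\Gb_j$ with $\Gb_j-\Gb\to0$ in $H^1$. For large $j$, the maps $1-2\Gb_j(\Gb_j^*\Gb_j)^{-1}\Gb_j^*$ are rational and $\Gr$-valued, with background $\Ub_\infty$. They tend to $\Ub$ in $H^1$.
\end{proof}

\begin{proposition}\label{gwp}
Theorem \ref{thm gwp} holds for \eqref{HWMd} on $\MM$. The solutions are given by \eqref{EF}. The flow commutes with translations, and the map $(t,\Ub)\mapsto\Phi_t\Ub$ is sequentially continuous for the weak topology.
\end{proposition}

\begin{proof}
Say that $(t,\Ub)\in\R\times\MM$ \emph{evolves to} $\widetilde\Ub\in\MM$ if
\[
\widetilde\Ub_\infty=\Ub_\infty\quad\text{and}\quad\Pi_+\widetilde\Vb(z)=\Omega_{tT_\Ub}(z)\,\Pi_+\Vb\quad\text{for all }z\in\C_+.
\]
There is at most one such $\widetilde\Ub$. By (W1), Lemma \ref{resolvent} and (W2), this relation is weakly closed in the following sense.
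\begin{itemize}
\item[($\ast$)] Let $t_j\to t$ and $\Ub_j\wto\Ub$. If $(t_j,\Ub_j)$ evolves to $\widetilde\Ub_j$ and the sequence $\widetilde\Ub_j$ is bounded in $\MM$, then it converges weakly, and $(t,\Ub)$ evolves to its limit.
\end{itemize}

\emph{Step 1: Existence.} Given $(t,\Ub)$, choose rational $\Ub_j\to\Ub$ strongly. By Proposition \ref{rational}, $(t,\Ub_j)$ evolves to the classical solution at time $t$, which has the same norms as $\Ub_j$. By ($\ast$), $(t,\Ub)$ evolves to an element of $\MM$, which we call $\Phi_t\Ub$. Weak lower semicontinuity gives
\begin{equation}\label{monotone}
\|\Phi_t\Ub-\Ub_\infty\|_Y\le\|\Ub-\Ub_\infty\|_Y,\qquad Y\in\{L^2,\dot H^{1/2}\},
\end{equation}
for all $t\in\R$ and all $\Ub\in\MM$. On rational data, $\Phi_t$ is the classical flow.

\emph{Step 2: The group law.} By \eqref{monotone} and ($\ast$), if $t_j\to t$ and $\Ub_j\wto\Ub$ in $\MM$, then $\Phi_{t_j}\Ub_j\wto\Phi_t\Ub$. For rational data, uniqueness shows that $\Phi_0=\mathrm{Id}$, that $\Phi_s\Phi_t=\Phi_{s+t}$, and that $\Phi_t$ commutes with translations. By density and weak continuity, these identities hold on $\MM$.

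\emph{Step 3: Conservation laws.} Apply \eqref{monotone} to $(-t,\Phi_t\Ub)$. Since $\Phi_{-t}\Phi_t\Ub=\Ub$, this is the reverse inequality. So \eqref{monotone} is an equality.

\emph{Step 4: Strong continuity.} Let $t_j\to t$ and $\Ub_j\to\Ub$ strongly. Then $\Phi_{t_j}\Ub_j\wto\Phi_t\Ub$ by Step 2, and the norms $\|\cdot\|_*$ converge by Step 3. So the convergence is strong, and $\Phi$ is jointly continuous. By compactness of $[-\tau,\tau]$, it follows that $\Phi_t\Ub_j\to\Phi_t\Ub$ uniformly for $|t|\le\tau$. This is well-posedness in the sense of Definition \ref{def}; uniqueness follows from Lemma \ref{density}.

\emph{Step 5: The equation and the spectrum.} For $\Psi\in C_c^\infty(\R^2;\C^{d\times d})$, rational solutions satisfy the weak form of \eqref{HWMd},
\[
\iint\Tr(\Vb\,\partial_t\Psi)\,dx\,dt=\frac\ii2\iint\Tr\big(|D|^{1/2}\Vb\,|D|^{1/2}[\Psi,\Ub]\big)\,dx\,dt.
\]
Multiplication by $\Psi$ is bounded from $H^{1/2}_\bullet$ to $H^{1/2}$, so this identity passes to the limit by Step 4. Next, for integers $p\ge0$, \eqref{spec} gives
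\[
\sum_nm_n(1-v_n^2)v_n^p=\langle T_\Ub^pH_\Vb^*,H_\Vb^*\rangle_{\Sp_2}.
\]
The right side is continuous on $\MM$ by \eqref{HS} and (W1). The left side is conserved by rational solutions, hence by all solutions. These moments determine the finite measure $\sum_nm_n(1-v_n^2)\delta_{v_n}$ on $[-1,1]$, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm ill}: Ill-posedness below $H^{1/2}_\bullet$}\label{sec ill}
As in \cite{TT}, the problem reduces to a scalar resolvent. The next formula is known from the zero-dispersion limit of the Benjamin--Ono equation \cite{Chen,G24}. We prove it directly by a Wiener--Hopf factorization.

\begin{lemma}\label{WH}
Let $q$ be a bounded, real-valued function with compact support. For $t\neq0$ and $z\in\C_+$,
\[
\Omega_{tT_q}(z)\,\Pi_+q=\frac1{2\pi\ii t}\int_\R\ell(x)\,dx,\qquad\text{where}\quad\ell(x)=\int_0^t\frac{q(x)\,ds}{x+sq(x)-z}.
\]
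\end{lemma}

\begin{proof}
By mollification and Lemma \ref{resolvent}, we may assume $q\in C_c^\infty$. Then $\ell\in C_c^\infty$ and $(x-z)\eu^\ell=x-z+tq$. The functions $\ell_\pm=\Pi_\pm\ell$ are bounded, and $x\ell_\pm\in\pm c+L^2_\pm$ with $c=\frac\ii{2\pi}\int\ell$. Since a bounded element of $L^2_\pm$ multiplies $L^2_\pm$ into itself, the exponential series gives
\[
g:=1-\eu^{-\ell_+}\in L^2_+,\qquad xg\in c+L^2_+,\qquad(x-z)(1-\eu^{\ell_-})\in c+L^2_-.
\]
By \eqref{X}, $g\in\DD$, $X^*g=xg-c$ and $I_+g=\int\ell$. Now subtract $c$ from both sides of
\[
(x-z+tq)g=tq+(x-z)(1-\eu^{\ell_-})
\]
and apply $\Pi_+$. The result is $(X^*+tT_q-z)g=t\,\Pi_+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ill}]
The difference $\mathbf d_n=\uu_{0,n}-f\mathbf e_3$ tends to $0$ almost everywhere, and $|\mathbf d_n|\lesssim(1+x^2)^{-1}$ uniformly in $n$. Its components are monotone on each of the four intervals cut out by $-1,0,1$, so its total variation is bounded. Hence $\widehat{\mathbf d_n}\to0$ pointwise and $|\widehat{\mathbf d_n}(\xi)|\lesssim(1+|\xi|)^{-1}$. By dominated convergence, $\mathbf d_n\to0$ in $H^s$ for $s<1/2$.

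In particular $T_{\Ub_{0,n}}\to T_{f\sigma_3}$ strongly, and $\Vb_{0,n}\to(f-1)\sigma_3$ in $L^2$. By \eqref{EF} and Lemma \ref{resolvent}, $\Pi_+\Vb_n(t,z)$ converges to a diagonal matrix. The entry corresponding to the eigenvalue $\epsilon=\pm1$ of $\sigma_3$ involves the symbol $\epsilon f=\epsilon+q$, with $q=-2\epsilon\mathbf 1_I$. By Lemma \ref{WH}, this entry is
\[
\Omega_{tT_q}(z-\epsilon t)\,\Pi_+q=\frac1{2\pi\ii t}\int_0^t\!\int_I\frac{-2\epsilon\,dx\,ds}{x+\epsilon(t-2s)-z}=\epsilon\,\Pi_+(h_t-1)(z).
\]
The last equality is Cauchy's formula, since $\epsilon(t-2s)$ sweeps out $[-|t|,|t|]$ at constant speed. The $L^2$ conservation law and (W2) now give $\vv_n(t)\wto(h_t-1)\mathbf e_3$.

The function $h_t$ is continuous, $h_t(0)<1$, and $h_t=1$ near infinity. So $|h_t|<1$ on a nonempty open set. For $0<|t|<1$, it equals $-1$ on $|x|\le1-|t|$, equals $1$ on $|x|\ge1+|t|$, and is affine in between. Thus $\|h_t-1\|_{L^2}^2=8-8|t|/3$. Since $\|\vv_n(t)\|_{L^2}^2\to\|f-1\|_{L^2}^2=8$, the last assertion follows from the weak convergence.
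\end{proof}

\section{Eigenfunctions of the Toeplitz operator}\label{sec eig}
Fix $\Ub_0\in\MM$ and write $T=T_{\Ub_0}$. Define $J:\C^d\to L^2_+$ by $Ja=\Pi_+\Vb_0\,a$, so that $J^*f=\int\Vb_0f$. If $f\in\DD$, then $Tf\in\DD$ and
\begin{equation}\label{comm}
X^*Tf=TX^*f+\frac\ii{2\pi}JI_+f,\qquad I_+Tf=\Ub_\infty I_+f+J^*f.
\end{equation}
The first identity is the commutator formula of \cite{GL25}. To check both, write $Tf=\Ub_\infty f+\Pi_+h$ with $h=\Vb_0f$. By \eqref{X}, $xh=\Vb_0X^*f+\frac\ii{2\pi}\Vb_0I_+f\in L^2$. Hence $\Pi_+h\in\DD$, with $X^*\Pi_+h=\Pi_+(xh)$ and $I_+\Pi_+h=\int h$.

Let $v\in(-1,1)$ be an eigenvalue of $T$, with eigenspace $\EE$ of dimension $m$.

\begin{lemma}\label{domain}
We have $\EE\subset\DD$.
\end{lemma}

\begin{proof}
The self-adjoint operator $T-v$ is Fredholm of index zero on $L^2_+$. By \eqref{comm}, the isomorphism $X^*-\ii:\DD\to L^2_+$ conjugates its restriction to $\DD$ to a finite-rank perturbation of $T-v$. So $T-v:\DD\to\DD$ also has index zero. Its range is orthogonal to $\EE$ in $L^2_+$. Since $\DD$ is dense in $L^2_+$, this range has codimension at least $m$ in $\DD$. Therefore its kernel $\EE\cap\DD$ has dimension at least $m$.
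\end{proof}

Let $P$ be the orthogonal projection onto $\EE$. We introduce three maps between finite-dimensional spaces:
\[
M=PX^*:\EE\to\EE,\qquad C=I_+:\EE\to\C^d,\qquad G=PJ:\C^d\to\EE.
\]
For $m=1$, the identities below appear in \cite{TT}.

\begin{lemma}\label{algebra}
The eigenvalues of $M$ have negative imaginary part, and
\begin{equation}\label{MCG}
\ii(M-M^*)=\frac1{2\pi}C^*C,\qquad GC=0,\qquad GG^*=(1-v^2)C^*C.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{X}. For $f\in\EE$, \eqref{comm} reads
\[
(T-v)X^*f=-\frac\ii{2\pi}JCf,\qquad G^*f=(v-\Ub_\infty)Cf.
\]
Applying $P$ to the first equation gives $GC=0$. By the second, this means $C^*(v-\Ub_\infty)C=0$. Since $(v-\Ub_\infty)^2=1-v^2+2v(v-\Ub_\infty)$, we obtain $GG^*=(1-v^2)C^*C$.

Suppose that $Mf=\lambda f$ with $\im\lambda\ge0$. Then $Cf=0$ by the first identity in \eqref{MCG}. Hence $X^*f\in\EE$, so $X^*f=\lambda f$. Thus $\ii\partial_\xi\widehat f=\lambda\widehat f$ and $\widehat f(0^+)=0$, which forces $f=0$.
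\end{proof}

We can therefore define a Hermitian rational function $\Rb$, vanishing at infinity and with no real pole, by either of the equivalent formulas
\begin{equation}\label{profile}
\Pi_+\Rb(z)=\frac1{2\pi\ii}C(M-z)^{-1}G,\qquad\widehat\Rb(\eta)=C\eu^{-\ii\eta M}G\quad(\eta>0).
\end{equation}
We write $\Rb_n$ and $P_n$ for the objects attached to $v_n$.

\begin{proposition}[Plancherel formula]\label{plancherel}
We have
\[
\|\Rb_n\|_{\dot H^{1/2}}^2=4\pi m_n(1-v_n^2),\qquad\sum_n\|\Rb_n\|_*^2=\|\Vb_0\|_*^2.
\]
\end{proposition}

\begin{proof}
Drop the index, and put $S_\eta=\eu^{-\ii\eta M}$, which decays exponentially as $\eta\to+\infty$. By \eqref{MCG},
\[
-\frac d{d\eta}\|S_\eta G\|_{\Sp_2}^2=\frac{|\widehat\Rb(\eta)|^2}{2\pi},\qquad
-\frac d{d\eta}\|S_\eta\|_{\Sp_2}^2=\frac{\|S_\eta C^*\|_{\Sp_2}^2}{2\pi}=\frac{\|S_\eta G\|_{\Sp_2}^2}{2\pi(1-v^2)}.
\]
Integrate the first identity over $(0,\infty)$ against $1$ and against $\eta$, and then use the second. This gives
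\[
\tfrac12\|\Rb\|_{L^2}^2=\|G\|_{\Sp_2}^2,\qquad\tfrac12\|\Rb\|_{\dot H^{1/2}}^2=\int_0^\infty\|S_\eta G\|_{\Sp_2}^2\,d\eta=2\pi m(1-v^2).
\]
By \eqref{HS} and \eqref{spec}, it follows that $\sum_n\|\Rb_n\|_{\dot H^{1/2}}^2=\|\Vb_0\|_{\dot H^{1/2}}^2$.

If $H_{\Vb_0}f=0$, the continuous function $\widehat{\Vb_0f}$ vanishes on $(-\infty,0)$, hence at $0$. That is, $J^*f=0$. By \eqref{spec}, the range of $J$ therefore lies in $\bigoplus_n\EE_n$, and
\[
\sum_n\|\Rb_n\|_{L^2}^2=2\sum_n\|P_nJ\|_{\Sp_2}^2=2\|J\|_{\Sp_2}^2=\|\Vb_0\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{Weak convergence}\label{sec weak}
Keep the notation of Section \ref{sec eig}. Set $\Ub(t)=\Phi_t\Ub_0$ and $\Qb=\Ub_\infty+\Rb$. The resolvent argument in the next proof is that of \cite{GaG,GGM}, applied to a whole eigenspace.

\begin{lemma}\label{weak}
We have $\Ub(t,\cdot+vt)\wto\Qb$ as $t\to\pm\infty$. The map $\Qb$ belongs to $\MM$, and $\Qb(x-vt)$ is a classical solution of \eqref{HWMd}.
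\end{lemma}

\begin{proof}
Fix $z\in\C_+$ and let $\Lambda_t=\Omega_{t(T-v)}(z)$. These maps are uniformly bounded by Lemma \ref{resolvent}, and by definition
\begin{equation}\label{Lambda}
\Lambda_t(X^*-z)g+t\,\Lambda_t(T-v)g=\frac1{2\pi\ii}I_+g,\qquad g\in\DD.
\end{equation}
Dividing by $t$, we see that $\Lambda_t\to0$ pointwise on $(T-v)\DD$, hence on its closure $\EE^\perp$. Given $f\in L^2_+$, take $g=(M-z)^{-1}Pf\in\EE$. Then $f-(X^*-z)g\in\EE^\perp$, and \eqref{Lambda} yields
\[
\Lambda_tf\longrightarrow\frac1{2\pi\ii}C(M-z)^{-1}Pf\qquad(t\to\pm\infty).
\]
By \eqref{EF} and \eqref{profile}, $\Pi_+\Vb(t,z+vt)=\Lambda_t\Pi_+\Vb_0\to\Pi_+\Rb(z)$. The conservation laws and (W2) give the weak convergence, and (W1) gives $\Qb\in\MM$.

Since $\Phi_s$ is weakly continuous and commutes with translations,
\[
\Phi_s\Qb=\operatorname*{w-lim}_{t\to\infty}\Ub(t+s,\cdot+vt)=\Qb(\cdot-vs).
\]
This solution is classical because $\Qb$ is rational.
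\end{proof}

\begin{remark}\label{ground}
If $m=1$, then $M=y-\ii\delta$ with $y\in\R$ and $\delta>0$, and
\[
\Qb(x)=\Ub_\infty+\frac A{x-y+\ii\delta}+\frac{A^*}{x-y-\ii\delta},\qquad A=\frac\ii{2\pi}CG.
\]
The matrix $A$ has rank one, since $\Rb\ne0$. The poles of $\Qb^2=1$ must cancel, so $A^2=0$ and $A$ anticommutes with $\Ub_\infty+\ii A^*/(2\delta)$. These are the conditions that describe ground state profiles in \cite{GL25,TT}.
\end{remark}

\section{Proof of Theorem \ref{thm res}: Soliton resolution in $H^{1/2}$ and $\dot H^{1/2}$}\label{sec res}
Put $\Sb_N(t)=\sum_{n\le N}\Rb_n(\cdot-v_nt)$ and $a_n=m_n\sqrt{1-v_n^2}$.

\begin{proposition}\label{res}
For every $\Ub_0\in\MM$ and every $N$,
\[
\lim_{t\to\pm\infty}\|\Vb(t)-\Sb_N(t)\|_*^2=\sum_{n>N}\|\Rb_n\|_*^2,
\]
and the right side tends to $0$ as $N\to\infty$. If \eqref{sum} holds, then $\Sb(t)=\lim_N\Sb_N(t)$ exists in $\dot H^{1/2}$, and $\|\Vb(t)-\Sb(t)\|_{\dot H^{1/2}}\to0$ as $t\to\pm\infty$.
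\end{proposition}

\begin{proof}
Expand the square. We have $\|\Vb(t)\|_*=\|\Vb_0\|_*$, and Lemma \ref{weak} gives $\langle\Vb(t),\Rb_n(\cdot-v_nt)\rangle_*\to\|\Rb_n\|_*^2$. The inner product of two different solitons tends to $0$, because their speeds differ. So the limit is $\|\Vb_0\|_*^2-\sum_{n\le N}\|\Rb_n\|_*^2$, and Proposition \ref{plancherel} gives the first claim. It also gives $\|\Rb_n\|_{\dot H^{1/2}}\le2\sqrt\pi\,a_n$. Under \eqref{sum}, the convergence $\Sb_N(t)\to\Sb(t)$ in $\dot H^{1/2}$ is therefore uniform in $t$, and the second claim follows.
\end{proof}

For $(d,k)=(2,1)$, define $\qv_n$ by $\qv_n\cdot\bm\sigma=\Ub_\infty+\Rb_n$. Then $E(\qv_n)=\pi m_n(1-v_n^2)$. Together with Lemma \ref{weak} and Remark \ref{ground}, this proves Theorem \ref{thm res}.

\section{Proof of Theorem \ref{thm unif}: Soliton resolution in $L^\infty$}\label{sec unif}
The idea of controlling the error through the trace norm of its Hankel operator, by finite-rank truncation, is due to \cite{TT}. We combine it with the integrability of trace class Hankel kernels, which goes back to Howland \cite{How}.

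\begin{lemma}\label{wiener}
If $\Wb\in H^{1/2}$ is bounded and Hermitian, then $\|\Wb\|_{L^\infty}\le4\|H_\Wb\|_{\Sp_1}$.
\end{lemma}

\begin{proof}
Let $s_j$ be the singular values of $H_\Wb$. The Schmidt expansion of its kernel provides unit vectors $\alpha_j,\beta_j\in L^2(0,\infty)$ such that
\[
\frac1{2\pi}|\widehat\Wb(-\xi-\zeta)|\le\sum_js_j|\alpha_j(\xi)|\,|\beta_j(\zeta)|\qquad\text{for a.e. }\xi,\zeta>0.
\]
For almost every $\eta>0$, we may integrate this along the line $\zeta=\xi+\eta$. By Cauchy--Schwarz, $\frac1{4\pi}\int_\eta^\infty|\widehat\Wb(-\xi)|\,d\xi\le\sum_js_j$. Let $\eta\to0$, and use $|\widehat\Wb(-\xi)|=|\widehat\Wb(\xi)|$ and $\|\Wb\|_{L^\infty}\le\frac1{2\pi}\|\widehat\Wb\|_{L^1}$.
\end{proof}

\begin{proposition}\label{unif}
Let $\Ub_0\in\MM$ satisfy \eqref{sum}. Then $\|\Rb_n\|_{L^\infty}\le4a_n$, and $\|\Vb(t)-\Sb(t)\|_{L^\infty}\to0$ as $t\to\pm\infty$, where $\Sb(t)$ is the uniform limit of $\Sb_N(t)$.
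\end{proposition}

\begin{proof}
By \eqref{profile}, $\widehat\Rb_n(\xi+\zeta)$ factors through $\EE_n$ as a function of $\xi$ times a function of $\zeta$. So the Hankel operator $A_n(t)$ of $\Rb_n(\cdot-v_nt)$ has rank at most $m_n$. By \eqref{HS} and Proposition \ref{plancherel},
\[
\|A_n(t)\|_{\Sp_1}\le\sqrt{m_n}\,\|A_n(t)\|_{\Sp_2}=a_n.
\]
Lemma \ref{wiener} now gives the bound on $\Rb_n$.

Let $P_n(t)$ be the orthogonal projection onto $\ker(T_{\Ub(t)}-v_n)$. By \eqref{spec} and the conservation of the spectrum, $H_{\Vb(t)}=\sum_nH_{\Vb(t)}P_n(t)$, where the $n$th term has rank $m_n$ and trace norm $a_n$. Hence, as $N\to\infty$, the operators $H_{\Vb(t)-\Sb_N(t)}$ converge in $\Sp_1$ to
\[
Z(t)=\sum_nZ_n(t),\qquad Z_n(t)=H_{\Vb(t)}P_n(t)-A_n(t).
\]
Passing to the limit in Lemma \ref{wiener} and in \eqref{HS}, we find
\[
\|\Vb(t)-\Sb(t)\|_{L^\infty}\le4\|Z(t)\|_{\Sp_1},\qquad4\pi\|Z(t)\|_{\Sp_2}^2=\|\Vb(t)-\Sb(t)\|_{\dot H^{1/2}}^2.
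\]
Let $\mathcal P$ be the orthogonal projection onto the range of $\sum_{n\le N}Z_n(t)$. Its rank is at most $r_N=2\sum_{n\le N}m_n$. Since $Z(t)=\mathcal PZ(t)+(1-\mathcal P)\sum_{n>N}Z_n(t)$,
\[
\|Z(t)\|_{\Sp_1}\le\sqrt{r_N}\,\|Z(t)\|_{\Sp_2}+2\sum_{n>N}a_n.
\]
The first term tends to $0$ as $t\to\pm\infty$ by Proposition \ref{res}, and the second tends to $0$ as $N\to\infty$.
\end{proof}

Theorem \ref{thm unif} is the case $(d,k)=(2,1)$.

\begin{thebibliography}{99}
\bibitem{BN} H. Brezis and L. Nirenberg, Degree theory and BMO. I. Compact manifolds without boundaries, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.
\bibitem{Chen} X. Chen, Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit, arXiv:2402.12898.
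\bibitem{GaG} L. Gassot and P. G\'erard, Infinite-order multisoliton solutions to the Benjamin--Ono equation and soliton resolution, arXiv:2603.15419.
\bibitem{GGM} L. Gassot, P. G\'erard and P. D. Miller, A proof of the soliton resolution conjecture for the Benjamin--Ono equation, arXiv:2601.10488.
\bibitem{G23} P. G\'erard, An explicit formula for the Benjamin--Ono equation, \emph{Tunis. J. Math.} 5 (2023), 593--603.
\bibitem{G24} P. G\'erard, The zero dispersion limit for the Benjamin--Ono equation on the line, \emph{C. R. Math. Acad. Sci. Paris} 362 (2024); arXiv:2307.12768.
\bibitem{GG10} P. G\'erard and S. Grellier, The cubic Szeg\H{o} equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 761--810.
\bibitem{GL18} P. G\'erard and E. Lenzmann, A Lax pair structure for the half-wave maps equation, \emph{Lett. Math. Phys.} 108 (2018), 1635--1648.
\bibitem{GL25} P. G\'erard and E. Lenzmann, Global well-posedness and soliton resolution for the half-wave maps equation with rational data, \emph{Forum Math. Sigma} 13 (2025); arXiv:2412.03351.
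\bibitem{GL26} P. G\'erard and E. Lenzmann, The half-wave maps equation on $\mathbb T$: Global well-posedness in $H^{1/2}$ and almost periodicity, arXiv:2602.20895.
\bibitem{How} J. S. Howland, Trace class Hankel operators, \emph{Quart. J. Math. Oxford Ser. (2)} 22 (1971), 147--159.
\bibitem{LS} E. Lenzmann and A. Schikorra, On energy-critical half-wave maps into $\Ss^2$, \emph{Invent. Math.} 213 (2018), 1--82.
\bibitem{TT} F. Tang and S.-F. Tian, Sharp well-posedness and soliton resolution for the half-wave maps equation in $H^{1/2}_\bullet$, arXiv:2610.36676.
\bibitem{ZS} T. Zhou and M. Stone, Solitons in a continuous classical Haldane--Shastry spin chain, \emph{Phys. Lett. A} 379 (2015), 2817--2825.
\end{thebibliography}

\end{document}
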